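\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\D}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
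\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Tamagawa number formula without a regular model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dokchitser's product formula computes the Tamagawa number of a Jacobian from a regular model
over the ground field. We extend it to all normal models, and then evaluate it on the quotient of a
semistable, or more generally toroidal, model by a Galois group. The unipotent, toric, arithmetic and
cohomological terms are joined by a fifth, wild one. The resulting closed formula is exact when inertia
acts with at most weak ramification, and is always correct away from the residue characteristic.
Thus a single model gives the Tamagawa numbers of any Jacobian over all tame extensions. For curves
with tame or potentially good ordinary reduction, it gives them over all finite extensions. Beyond weak
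ramification, we show that the Galois action on the stable reduction no longer determines the answer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sintro}

Let $K$ be a complete discretely valued field with uniformiser $\pi$ and perfect residue field $k$.
Put $G=\Gal(\bar k/k)$, and let $p$ be the characteristic exponent of $k$ (so $p=1$ in
characteristic~$0$). Let $C/K$ be a smooth projective geometrically connected curve, $J$ its
Jacobian, and $\phi_J$ the component group of the N\'eron model of $J$. We study the
\emph{Tamagawa number} $|\phi_J(k)|$. It is unchanged by completion, so nothing is lost by
taking $K$ complete.

Dokchitser \cite[Thm.~A]{D} writes $|\phi_J(k)|$ as a product of four terms attached to a regular
model over $\cO_K$. We start from a model that may be singular and may live over a larger field:

\smallskip
\begin{tabular}{llp{0.79\textwidth}}
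$F/K$ &=& a finite Galois extension, with inertia group $I$,\\
$\cY$ &=& a projective model of $C_F$ over $\cO_F$ on which $\Gal(F/K)$ acts, and which is
  \emph{toroidal}, that is, log regular with respect to its special fibre,\\
$Y$ &=& its reduced geometric special fibre, with the action of the absolute Galois group $G_K$,\\
$\mu_v$ &=& multiplicity of a component $v$ of $Y$,\\
$\mu_y$ &=& for a point $y\in Y(\bar k)$, the largest $n$ such that $\pi_F$ is a unit times an $n$th power
  in the complete strictly local ring $\hat\cO_y$ of $\cY$,\\
$\lambda_y$ &=& length of a double point $y$: the sum of $1/\mu\mu'$ over the double points
  above $y$ on the minimal resolution, with $\mu,\mu'$ the multiplicities that meet there,\\
$I_s$ &=& pointwise stabiliser in $I$ of a component or point $s$,\\
$P_y$ &=& the Sylow $p$-subgroup of $I_y$.
\end{tabular}

\smallskip\noindent
Regular models with normal crossings are toroidal, with $\mu_y=\gcd(\mu_v,\mu_w)$ and
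$\lambda_y=1/\mu_v\mu_w$ at a double point. Semistable models are toroidal, with all $\mu$ equal to~$1$ and
$\lambda_y$ the thickness. We assume, as can be arranged by blowing up, that
\begin{itemize}
\item[(a)] no element of $G_K$ interchanges the two branches at a double point of $Y$.
\end{itemize}
Call $y$ \emph{special} if it is a double point, or if it lies on a component $v$ with $I_y\ne I_v$.
Write

\smallskip
\begin{tabular}{llp{0.75\textwidth}}
$V,S,B$ &=& sets of $I$-orbits of components, special points, and branches at special points,\\
$\D$ &=& graph with vertices $V\sqcup S$ and edges $B$, a branch joining its component to its point,\\
$\bar\D$ &=& $\D/G$, with vertices $\bar V\sqcup\bar S$, edges $\bar B$ and vertex degrees $\deg s$,\\
$H_s,r_s$ &=& stabiliser in $G$ and orbit size of a vertex or edge $s$ of $\D$,\\
$m_s$ &=& $\mu_s[I:I_s]/c$ for a vertex $s$, where $c=\gcd_s\mu_s[I:I_s]$.
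\end{tabular}

\smallskip\noindent
Invariants of an orbit are those of a representative.

\begin{definition}[Length pairing]
Let $\langle\cdot,\cdot\rangle$ be the diagonal pairing on $\Z^{\bar B}$ with
$$
  \langle b,b\rangle=\frac{c^2\,\lambda_x\,|I_x|}{2\,r_x\,|I|^2}
  \qquad\text{if $b$ is a branch at a double point $x$.}
$$
The remaining edges lie on no cycle, and we give them length $1$.
\end{definition}

\begin{definition}[Weak ramification]\label{defweak}
The action of $I$ is \emph{weakly ramified} if, at every point $y$ with $P_y\ne1$, the model $\cY$ is
semistable and $P_y$ acts faithfully on $(t)/(t^3)$ for each branch $\bar k[[t]]$ at $y$.
This is automatic if $F/K$ is tame.

Suppose that the action is weakly ramified, $p=2$, and $x\in S$ is the orbit of a point $y$ with $P_y\ne1$.
Then $H_x$ acts on the class group of $\hat\cO_y^{I_y}$ through a group of order at most $2$
(Proposition~\ref{local}), and we let $\theta_x\colon H_x\to\frac12\Z/\Z$ be the corresponding
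character. In all other cases put $\theta_x=0$. Write $|\theta_x|$ for its order.
\end{definition}

\begin{definition}[Cohomological term]\label{defpsi}
Let $m'$ be the gcd of all $r_vm_v$ ($v\in\bar V$) and $r_xm_x|\theta_x|$ ($x\in\bar S$).
Let $\Psi_J$ consist of the continuous characters $\chi\colon G\to\Q/\Z$ such that
$m_v\chi|_{H_v}=0$ for all $v$, $m_x\chi|_{H_x}\in\{0,\theta_x\}$ for all $x$, and
$$
  \sum_{b=vx\in\bar B} r_vm_v\sum_{h\in H_v/H_x} m_x|P_x|\,\chi(h)
  \;+\sum_{\substack{x\in\bar S\\ m_x\chi|_{H_x}\ne0}} r_xm_x
  \;=\;0\qquad\text{in }\Q/m'\Z .
$$
Each $b$ and each $x$ contributes $0$ or $m'/2$, so this is a parity condition.
\end{definition}

\begin{mainthm}[Tamagawa number formula]\label{main}
\textup{(1)} If the action of $I$ is weakly ramified, then
$$
  |\phi_J(k)|=
  \underbrace{\prod_{s\in\bar V\sqcup\bar S}m_s^{\deg s-2}}_{\text{\upshape unipotent}}
  \cdot
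  \underbrace{\det\bigl(\langle\cdot,\cdot\rangle|_{H_1(\bar\D,\Z)}\bigr)\vphantom{\prod_{\bar S}}}_{\text{\upshape toric}}
  \cdot
  \underbrace{\frac{\prod_{b\in\bar B}r_b}{\prod_{s\in\bar V\sqcup\bar S}r_s}\vphantom{\prod_{\bar S}}}_{\text{\upshape arithmetic}}
  \cdot
  \underbrace{m'\,|\Psi_J|\vphantom{\prod_{\bar S}}}_{\text{\upshape cohomological}}
  \cdot
  \underbrace{\prod_{x\in\bar S}\frac{|P_x|^{\deg x}}{|\theta_x|}}_{\text{\upshape wild}} .
$$
For an arbitrary action, the ratio of the two sides is a power of $p$.

\textup{(2)} Let $L/K$ be a finite extension such that $e=e(LF/F)$ is prime to every $\mu_v$, and let
$I_L\subset I$ be the inertia group of $LF/L$. Then \textup{(1)} holds for $J/L$ with the same $Y$ and $\mu$,
with the action restricted to $G_L$, and with $e\lambda_y$ in place of $\lambda_y$.
If the action of $I$ is weakly ramified, so is that of $I_L$, and the character $\theta$ at $y$
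is replaced by the restriction of $e\,[I_y:I_y\cap I_L]\,\theta$.
\end{mainthm}

When $L=F=K$ and $\cY$ is regular with strict normal crossings, $\D$ is the subdivided dual graph and this
is Dokchitser's formula. In general, one model serves for infinitely many fields.

\begin{corollary}\label{allL}
\textup{(1)} Every curve $C/K$ has a model $\cY$ for which Theorem~\ref{main} gives the exact Tamagawa
number over every finite tame extension of $K$.

\textup{(2)} A semistable $\cY$ gives its prime-to-$p$ part over every finite extension of $K$.

\textup{(3)} Suppose $C$ has genus $g\ge2$, and either becomes semistable over a tame extension (for instance
$p=1$ or $p>2g+1$) or has potentially good ordinary reduction. Then one model gives the exact Tamagawa
number over every finite extension of $K$.
\end{corollary}

For the remaining $p$-parts we prove an exact formula that is less explicit (Theorem~\ref{inormal}), and we
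show that no formula in terms of $Y$ and its Galois action can exist (Theorem~\ref{isharp}).

\begin{example}
Let $K=k((\pi))$ with $p>1$, and let $f\in k[t]$ be separable, with irreducible factors $f_1,\dots,f_n$ of degrees
$r_1,\dots,r_n$. For $j>0$ prime to $p$, consider
$$
  C\colon\ w^p-w=1/f(t)+\pi^{-j}.
$$
Over $F=K(u)$, $u^p-u=\pi^{-j}$, it becomes the constant curve $Y\colon w^p-w=1/f(t)$. The group $I=\Z/p\Z$
fixes the points above the roots of $f$, with weak ramification. So $\bar\D$ is a star with $m_v=p$ at the
centre and $n$ leaves with $m_x=1$. The constant sections show that $\theta_x=0$, by \eqref{theta}.
The five terms are $p^{n-2}$, $1$, $1$, $m'|\Psi_J|$ and $p^n$, and
$$
  |\phi_J(k)|=p^{2n-2}\cdot\gcd(p,r_1,\dots,r_n)\cdot[k':k],
$$
where $k'/k$ is the largest elementary abelian $p$-extension that embeds in every $k[t]/(f_i)$.
The same expression, computed over the residue field of $L$, holds for every finite $L/K$ with $LF/L$ ramified.
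\end{example}

\section{History and overview}\label{shistory}

\subsection{Regular and normal models}

Raynaud described $\phi_J(\bar k)$ through the intersection matrix of a regular model \cite[9.6.1]{BLR}.
From this, Lorenzini \cite{Lo1} obtained the order for trees, Bosch and Liu \cite{BL} the exact sequence
that governs $\phi_J(k)$, Srinivasan \cite{Sri} expressions by spanning trees, and Dokchitser \cite{D} the
product formula over any perfect $k$. Our first step is to drop regularity. We keep the
Bosch--Liu sequence, and Dokchitser's idea of describing its last term by characters.

Let $\cX/\cO_K$ be any normal projective model of $C$. Write $V$ for its geometric components, $m_v$ for their
multiplicities divided by the gcd of those of a regular model, and $\tilde v$ for the sum of an orbit
$v\in\bar V=V/G$. Divisors on $\cX$ have rational intersection numbers in the sense of Mumford \cite{Mum}. Put
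$$
  \tau=\sum_T\ \prod_{\{v,w\}\in T}m_vm_w\,(\tilde v\cdot\tilde w),
$$
the sum being over the trees $T$ with vertex set $\bar V$. For a geometric closed point $x$, let $\Phi_x$ be the
class group of the complete strictly local ring, modulo the radical of its $\Q/\Z$-valued intersection pairing.
It is finite, and trivial at regular points.

\begin{mainthm}[=Theorems \ref{order} and \ref{chars}]\label{inormal}
For every normal projective model $\cX/\cO_K$,
$$
  |\phi_J(k)|=\frac{\tau}{\prod_{v\in\bar V}r_vm_v^2}\cdot\prod_{x\bmod G}|\Phi_x^{H_x}|\cdot m'\,|\Psi_\cX|,
$$
where the integer $m'$ and the group of characters $\Psi_\cX$ are computed in \S\ref{snormal} from the intersection
numbers, the groups $\Phi_x$ with their pairings, and the classes of the branches in them.
\end{mainthm}

This applies to $\cX=\cY/\Gal(F/K)$ with no condition on ramification. There, divisors near $x$ pull back
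to $I_y$-invariant divisors on $\Spec\hat\cO_y$, and the pairing is the one upstairs divided by $|I_y|$.
So Theorem~\ref{inormal} expresses every Tamagawa number of every curve through a semistable model,
provided that one uses its complete local rings and not only its special fibre.

\subsection{Change of field}

Betts \cite{Bet} determined how the Tamagawa number of a semistable hyperelliptic curve varies with the field.
Regular models and reduction types in tame extensions are studied by Halle \cite{Hal} and
Mart\'inez-Mar\'in \cite{MM}. For $k=\bar k$ and curves of index one, Halle and Nicaise \cite{HN} describe the
tame growth of $|\phi_J(\bar k)|$ and prove that its generating series is rational. Theorem~\ref{main} yields the
same for rational points, over any perfect $k$ and for any index (Corollary~\ref{series}).

In the tame case one could also approach Theorem~\ref{main} by resolving cyclic quotient singularities and
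applying \cite{D}. We do not take this route, because the resolutions of wild quotient singularities are not
known in general.

\subsection{Wild part}

Let $k=\bar k$. For potentially good ordinary reduction with $I=\Z/p\Z$ and $n\ge1$ fixed points,
Lorenzini \cite{Lo4} found $|\phi_J|=p^{2n-2}$. Obus and Wewers \cite{OW} resolved the quotients of
smooth points by weakly ramified $p$-groups and proved them rational; see also \cite{EHN}.
Theorem~\ref{main} allows nodes, inertia groups that are not $p$-groups, and any perfect residue field.
Instead of resolving, we compute $\Phi_x$ by Galois descent of class groups \cite{Sam}. The key input is the
freeness of the maximal ideal in a weakly ramified extension, due to K\"ock \cite{Koc}.

The condition of weak ramification cannot be relaxed. Let $k=\bar k$ have characteristic $p>0$, let $Y/k$ be a
smooth projective connected curve, and let $P$ be a finite $p$-group of automorphisms of $Y$. Say that
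$C/k((\pi))$ has \emph{type} $(Y,P)$ if it has an equivariant smooth model over a Galois extension with group $P$,
whose special fibre is $Y$ with the given action.

\begin{mainthm}[proved in \S\ref{ssharp}]\label{isharp}
Suppose the action of $P$ on $Y$ is not weakly ramified.
\begin{itemize}
\item[(1)] The formula of Theorem~\ref{main} fails for some curve of type $(Y,P)$.
\item[(2)] If $P$ is elementary abelian, the formula holds for another curve of that type. In particular,
the type does not determine the Tamagawa number.
\end{itemize}
\end{mainthm}

\begin{example}
Knowing $F$ and a fixed thickening of $Y$ does not help either. Let $K=k((\pi))$ with $k=\bar k$ of
characteristic $2$, let $N\ge1$, and consider
$$
  E_a\colon\ y^2+axy+y=x^3+\pi^{1-6N}(ax+1)^2,\qquad a\in\{0,\pi^N\}.
$$
Over $K(u)$, $u^2+u=\pi^{1-6N}$, these have the smooth models $y^2+axy+y=x^3$, which agree equivariantly modulo
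$\pi^N$. Over $K$ they have the equations
$$
  y^2+\pi^{3N}y=x^3+\pi,\qquad y^2+\pi^{3N}xy=x^3+(\pi+\pi^{3N})x^2+\pi^{6N}+\pi^{9N}.
$$
By Tate's algorithm the types are II and I$_n^*$, with Tamagawa numbers $1$ and $4$.

The characters $\theta_x$ are needed as well. Over a perfect $k$ of characteristic $2$, the curves
$y^2+xy=x^3+\pi^{-1}x^2+1+b\pi$, $b\in k$, share the same $F$ and the same weakly ramified action on $Y$.
Tate's algorithm gives Tamagawa number $4$ if $T^2+T+b$ has a root in $k$, and $2$ otherwise.
\end{example}

\section{Normal models}\label{snormal}

Let $\cX/\cO_K$ be a normal projective model of $C$. Components, points and local rings are taken after base change
to the completed strict henselisation of $\cO_K$. In this section and the next, $V$, $S$, $B$, $m_v$, $m_x$ and $m'$
refer to $\cX$. They are compared with those of \S\ref{sintro} in \S\ref{sproof}.

Let $V$ be the set of components. Let $S$ be a finite $G$-stable set of closed points containing the singular
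points of $\cX$ and of its reduced special fibre. For $x\in S$ let $A_x$ be the complete local ring. A
\emph{branch} at $x$ is a height one prime of $A_x$ containing $\pi$, and $B$ is the set of all branches.

Choose a resolution $\cC\to\cX$ over $\cO_K$ that has a normal crossings fibre, is an isomorphism outside $S$,
and contracts at least one curve to each point of $S$. Let $d$ be the gcd of its multiplicities. Write $dm_v$
for the multiplicity of $v$, and $\mathbf m=\sum m_vv$. For a branch $b$ on $v$ put $m_b=m_v$, and let $dn_b$ be the
multiplicity of the exceptional curve met by the strict transform of $b$.

Let $M_x$ be the intersection matrix of the exceptional curves over $x$. For a divisor $D$ on $\Spec A_x$, let $t_D$
be the vector of intersection numbers of its strict transform $\tilde D$ with these curves. If $D,D'$ have no common
component, their intersection number is
$$
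  D\cdot D'=\tilde D\cdot\tilde D'+Q(D,D'),\qquad Q(D,D')=-t_D^TM_x^{-1}t_{D'}.
$$
The matrix $-M_x^{-1}$ defines a perfect pairing $(\cdot,\cdot)$ on $\coker M_x$ with values in $\Q/\Z$. The map
$\Cl(A_x)\to\coker M_x$ that sends $D$ to the class $[D]$ of $t_D$ is onto, since every exceptional curve is crossed
transversally by some divisor. Hence $\coker M_x$ is the group $\Phi_x$ of \S\ref{shistory}.

The fibre relation says that $-M_x^{-1}\sum_bm_bt_b$ is the vector of normalised exceptional multiplicities. So,
summing over the branches at $x$,
\begin{equation}\label{fibre}
  \sum_bm_b[b]=0,\qquad \sum_{b'}Q(b,b')m_{b'}=n_b .
\end{equation}
It also shows that $\deg\gamma=\sum_bm_b(\gamma,[b])$ defines a homomorphism $\Phi_x\to\Z/\gcd_b(m_b)$, with $\deg[b]=n_b$.
Let $m_x$ be the gcd of the $m_b$ and of all $\deg\gamma$. Define $m'_x$ in the same way using only
$\gamma\in\Phi_x^{H_x}$. For $t\in\Q/\Z$ killed by all the $m_b$, put $z_x(t)=\sum_b(tm_b)[b]$, using any lift of $t$. Then
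\begin{equation}\label{zx}
  (z_x(t),\gamma)=t\deg\gamma,\qquad\text{and so}\qquad z_x(t)=0\iff m_xt=0 .
\end{equation}

Put $\Phi=\bigoplus_{x\in S}\Phi_x$. Let $[v]\in\Phi$ be the sum of the classes of the branches on $v$, and set
$$
  \cP=\bigl\{(a;\gamma)\in\Q^V\times\Phi\bigm| a_v\equiv(\gamma,[v])\bmod\Z\text{ for all }v\bigr\}.
$$
Define $\alpha\colon\Z^V\to\cP$ by $\alpha(D)=((D\cdot v)_v;[D])$, and put $\beta(a;\gamma)=\sum_vm_va_v$.

\begin{lemma}\label{raynaud}
We have $\ker\alpha=\Z\mathbf m$, $\im\beta=\Z$, and $\phi_J(\bar k)\cong\ker\beta/\im\alpha$ as $G$-modules.
\end{lemma}

\begin{proof}
Let $E$ be the set of exceptional curves, and write the intersection matrix of $\cC$ on $\Z^V\oplus\Z^E$ as
$\left(\begin{smallmatrix}M_0&R^T\\R&M\end{smallmatrix}\right)$. Its kernel is spanned by the vector of normalised
multiplicities. By Raynaud's theorem (\cite[9.6.1]{BLR}, \cite[Thm.~1.1]{BL}), the $G$-module $\phi_J(\bar k)$ is the
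orthogonal complement of that vector modulo the columns of the matrix.

The map $(u,t)\mapsto(u-R^TM^{-1}t;\,t\bmod M\Z^E)$ sends $\Z^V\oplus\Z^E$ onto $\cP$, and its kernel is spanned by the
columns indexed by $E$. It takes the column of $v\in V$ to $\alpha(v)$. By the fibre relation, it turns the scalar
product with the multiplicity vector into $\beta$.
\end{proof}

Define $m'\ge1$ and $\Psi_\cX$ by
$$
  \beta(\cP^G)=m'\Z,\qquad \Psi_\cX=\ker\bigl(H^1(G,\im\alpha)\to H^1(G,\ker\beta)\bigr).
$$
As $H^1(G,\Z^V)=0$, there is an exact sequence
\begin{equation}\label{PG}
  0\to\Z^{\bar V}\to\cP^G\to\bigoplus_{x\in\bar S}\Phi_x^{H_x}\to0 .
\end{equation}

\begin{theorem}\label{order}
$\displaystyle |\phi_J(k)|=\frac{\tau}{\prod_{v\in\bar V}r_vm_v^2}\cdot\prod_{x\in\bar S}|\Phi_x^{H_x}|\cdot m'\,|\Psi_\cX|$.
\end{theorem}

\begin{proof}
Since $H^1(G,\Z\mathbf m)=0$, we have $(\im\alpha)^G=\alpha((\Z^V)^G)$. So Lemma~\ref{raynaud} gives
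$$
  0\to(\ker\beta)^G/\alpha((\Z^V)^G)\to\phi_J(k)\to\Psi_\cX\to0 .
$$
Suppose $W$ is a lattice and a group $X$ maps with finite kernel onto a full lattice $X'\subset W\otimes\Q$. Write $[X:W]$
for the order of the kernel times the generalised index $[X':W]$. This is multiplicative in short exact sequences.

Map $\cP^G$ to $\Q^{\bar V}$ by $\rho(a;\gamma)=(r_vm_va_v)_v$, so that $\beta$ becomes the sum of the coordinates.
Let $W\subset\Z^{\bar V}$ be the lattice of vectors with sum $0$. By \eqref{PG},
$$
  [\cP^G:\Z^{\bar V}]=\frac{\prod|\Phi_x^{H_x}|}{\prod r_vm_v},\qquad\text{hence}\qquad
  [(\ker\beta)^G:W]=m'\,\frac{\prod|\Phi_x^{H_x}|}{\prod r_vm_v}.
$$
The elements of $(\Z^V)^G$ are the divisors $\sum m_vf(v)\tilde v$ with $f\in\bigoplus_{\bar V}m_v^{-1}\Z$. As
$\mathbf m\cdot\tilde w=0$, the $w$-coordinate of $\rho\alpha$ on such a divisor is
$\sum_{v\ne w}m_vm_w(\tilde v\cdot\tilde w)(f(v)-f(w))$. This is a weighted Laplacian. By the matrix-tree theorem, the
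image $W'$ of the integer-valued functions $f$ has $[W:W']=\tau$.

Now $(\Z^V)^G/\Z\mathbf m$ contains $\Z^{\bar V}/\Z\cong W'$ with index $\prod m_v$. Therefore
$[\alpha((\Z^V)^G):W]=\tau^{-1}\prod m_v$, and dividing gives the result.
\end{proof}

\begin{theorem}\label{chars}
Suppose that $H_x$ fixes every branch at $x$, for all $x\in S$. Then $m'=\gcd(r_vm_v,\,r_xm'_x)$, and $\Psi_\cX$ is
isomorphic to the group of characters $\chi\colon G\to\Q/\Z$ such that
\begin{itemize}
\item[(1)] $m_v\chi|_{H_v}=0$ for all $v$;
\item[(2)] for each $x\in\bar S$ there is $\gamma_x\in\Phi_x$ with $h\gamma_x-\gamma_x=z_x(\chi(h))$ for all $h\in H_x$;
\item[(3)] for one, equivalently every, such choice,
$$
  \sum_{x\in\bar S}r_x\deg\gamma_x=\sum_{b=vx\in\bar B}r_vm_v\sum_{h\in H_v/H_x}n_b\chi(h)\qquad\text{in }\Q/m'\Z .
$$
\end{itemize}
Without the hypothesis on branches, $\Psi_\cX$ is described by \textup{(1)} together with \eqref{cob} and \eqref{obs} below.
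\end{theorem}

\begin{proof}
\emph{The obstruction.} The sequence $0\to\Z\mathbf m\to\Z^V\to\im\alpha\to0$ identifies $H^1(G,\im\alpha)$ with the
kernel of $H^2(G,\Z)\to H^2(G,\Z^V)$. By Shapiro's lemma this is the group of characters satisfying (1), as in \cite{D}.

Given such a $\chi$, lift it to a locally constant $\tilde\chi\colon G\to\Q$. By (1) there is $f\colon V\to\Q$ with
$f(gv)\equiv f(v)+\tilde\chi(g)\bmod m_v^{-1}\Z$. Put
$$
  \xi=\sum_vm_vf(v)\,v\in\Q^V,\qquad \omega(g)=g\xi-\xi+\tilde\chi(g)\mathbf m\in\Z^V.
$$
The coboundary of $\omega$ is that of $\tilde\chi$ times $\mathbf m$, so the cocycle $\alpha\omega$ represents $\chi$.
It is the coboundary of $(a;\gamma)\in\cP$ exactly when $(a_v-\xi\cdot v)_v$ is $G$-invariant and
\begin{equation}\label{cob}
  g\gamma-\gamma=[\omega(g)]\qquad\text{for all }g\in G.
\end{equation}
If $\gamma$ satisfies \eqref{cob}, then $(\gamma,[v])-\xi\cdot v\in\Q/\Z$ is constant on orbits, so a suitable $a$ exists.
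The pair $(a;\gamma)$ is unique up to $\cP^G$, and $\beta(a;\gamma)=\sum_Vm_v(a_v-\xi\cdot v)$. Hence $\chi\in\Psi_\cX$ if and only
if \eqref{cob} has a solution and, for one or every solution,
\begin{equation}\label{obs}
  \sum_{v\in\bar V}r_vm_v\bigl((\gamma,[v])-\xi\cdot v\bigr)=0\qquad\text{in }\Q/m'\Z .
\end{equation}

\emph{Local conditions.} Now assume the hypothesis on branches. The orbit of a branch $b=vx$ has $r_x/r_v$ members
on $v$. So a lift of $\gamma_x\in\Phi_x^{H_x}$ in \eqref{PG} has $\beta$ equal to $r_x\deg\gamma_x$ modulo the $r_vm_v$. This
gives the formula for $m'$. In particular $m'\mid r_xn_b$, because $[b]$ is invariant.

For $h\in H_x$ we have $[\omega(h)]_x=z_x(\chi(h))$. Thus \eqref{cob} implies (2). Conversely, solutions of (2) at orbit
representatives extend to a solution of \eqref{cob} by $\gamma_{gx}=g\gamma_x-[\omega(g)]_{gx}$, which is well defined
because $[\omega]$ is a cocycle.

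\emph{Evaluation of \eqref{obs}.} For a branch $b=vx$ write $f(b)=f(v)$, and put
$$
  s_b=(\gamma_x,[b])-\sum_{b'\text{ at }x}Q(b,b')\,m_{b'}\bigl(f(b')-f(b)\bigr)\in\Q/\Z .
$$
Since $\xi\cdot v=(\xi-f(v)\mathbf m)\cdot v$, we have $(\gamma,[v])-\xi\cdot v=\sum_{b\text{ on }v}s_b$.
The coefficient of $gb'$ in $\omega(g)$ is $m_{b'}(f(b')-f(gb')+\tilde\chi(g))$. So \eqref{cob} and \eqref{fibre} give
$$
  s_{gb}=s_b-n_b\bigl(f(b)+\tilde\chi(g)-f(gb)\bigr).
$$
This has two consequences. First, $s_{hb}=s_b-n_b\chi(h)$ for $h\in H_v$; in particular $n_b\chi$ vanishes on $H_x$.
Second, $r_xm_bs_b\in\Q/m'\Z$ depends only on the orbit of $b$, as $m'\mid r_xn_b$. Therefore the left side of \eqref{obs} is
$$
  \sum_{x\in\bar S}r_x\sum_{b\text{ at }x}m_bs_b\;-\sum_{b=vx\in\bar B}r_vm_v\sum_{h\in H_v/H_x}n_b\chi(h).
$$
Finally $\sum_bm_bs_b=\deg\gamma_x$, because $Q(b,b')m_bm_{b'}(f(b')-f(b))$ is antisymmetric in $b,b'$.
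\end{proof}

\section{Local class groups}\label{slocal}

Let $\cY$ be as in \S\ref{sintro} and $\cX=\cY/\Gal(F/K)$. Fix $y\in Y(\bar k)$ above $x\in S$, and write
$$
  A=\hat\cO_y,\qquad \Delta=I_y,\qquad P=P_y,\qquad A_x=A^\Delta .
$$
By (a), the branches of $A$ and of $A_x$ correspond bijectively, and $H_x$ fixes them. Let $\deg x$ be their number, and
$e_b$ the ramification index of $A/A_x$ along $b$.

Call a prime $\ell$ \emph{good} if $\ell\ne p$ or if the action of $I$ is weakly ramified. Write $u\sim u'$ if $u$ and $u'$
have the same valuation at every good prime. For orders of torsion groups, this refers to their $\ell$-primary parts
for good $\ell$.

We recall the structure of toroidal points \cite{Kat,Niz}. If there is one branch, then $A$ and the branch are regular. If
there are two, the minimal resolution has normal crossings, and its exceptional fibre is a possibly empty chain of
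projective lines joining them. The singularity is then rational, and $\Cl(A)$ is generated by either branch. Its order $n$ is
the determinant of the chain, the two branches have intersection number $1/n$, and $\lambda_y=n/\mu_b\mu_{b'}$.
In both cases $\Pic A[1/\pi]=0$. Put $n=1$ in the first case.

\begin{lemma}\label{metric}
For a branch $b$ on $v$ we have $dm_b=|I|\mu_v/e_b\sim\mu_v[I:I_v]$. At a double point, the branches of $A_x$ satisfy
$$
  b\cdot b'=\frac{e_be_{b'}}{n|\Delta|},\qquad \frac1{m_bm_{b'}\,(b\cdot b')}=\frac{d^2\lambda_y|\Delta|}{|I|^2}.
$$
\end{lemma}

\begin{proof}
The order of $\pi$ along $v$ upstairs is $|I|\mu_v$. The inertia group of this valuation is $I_v$, so $|I_v|/e_b$ is a power of $p$. It is $1$
in the weakly ramified case, where $|I_v|$ is prime to $p$. Pulling back to $A$ multiplies intersection numbers by $|\Delta|$,
which gives the rest.
\end{proof}

Let $N=A[1/\pi]^\times/A^\times$ and $N_0=A_x[1/\pi]^\times/A_x^\times$. Then $N$ has index $n$ in $\Z^{\deg x}$, and $\Delta$ acts on
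it trivially. The extension $A[1/\pi]/A_x[1/\pi]$ is \'etale and Galois, so Galois descent gives
$\Pic A_x[1/\pi]=H^1(\Delta,A[1/\pi]^\times)$. We obtain exact sequences
\begin{equation}\label{descent}
\begin{gathered}
  0\to N_0\to N\xrightarrow{\ \partial\ }H^1(\Delta,A^\times)\to\Pic A_x[1/\pi]\to0,\\
  0\to N_0\to\textstyle\bigoplus_be_b\Z\to\Cl(A_x)\to\Pic A_x[1/\pi]\to0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{units}
We have $|H^1(\Delta,A^\times)|\sim|\Delta|\,|P|^{\deg x}$ and $|\coker\partial|\sim|P|$. The order of $\partial\pi_F$ is $\sim|\Delta|$.
\end{lemma}

\begin{proof}
Let $\ell\ne p$. The principal units of $A$ are uniquely $\ell$-divisible, so the $\ell$-part of $H^1(\Delta,A^\times)$ is that of
$\Hom(\Delta,\bar k^\times)$. This group has order $|\Delta/P|$ and is generated by the image of $\partial\pi_F$. That settles
$\ell\ne p$. If $P=1$ there is no $p$-part.

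It remains to treat $\ell=p$ when $P\ne1$ and the action is weakly ramified. Then $A=\cO[[t]]$ or
$A=\cO[[t,t']]/(tt'-\pi_F^n)$, where $\cO$ is the completed strict henselisation of $\cO_F$. Let $R_b\cong\bar k[[t]]$ be the
ring of a branch, with maximal ideal $\m_b$.

The different of $R_b/R_b^P$ has exponent $2|P|-2$. So the trace maps $\m_b$ onto the maximal ideal $\m_b^P$ of
$R_b^P$, that is, $\hat H^0(P,\m_b)=0$. As $P$ is a $p$-group and $p\m_b=0$, the module $\m_b$ is cohomologically trivial
\cite[IX, Thm.~5]{Ser}; compare \cite{Koc}.

Filter $U=A^\times/\cO^\times$ by the images of the groups $1+\pi_F^iA$, $i\ge1$. The filtration is complete and separated.
Its top quotient is $\prod_bR_b^\times/\bar k^\times$, and every other quotient is isomorphic to
$(A/\pi_FA)/\bar k=\bigoplus_b\m_b$. By successive approximation, the image of $1+\pi_FA$ is cohomologically trivial. So is
$\bar k^\times$, being uniquely $p$-divisible. Hence
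$$
  \hat H^i(P,U)=\bigoplus_b\hat H^i(P,R_b^\times).
$$
For $R=R_b$ and for $R=\cO$, the residue field is algebraically closed, so $\Frac(R)^\times$ is cohomologically trivial
\cite[X, \S7]{Ser}. Thus $\hat H^i(P,R^\times)=\hat H^{i-1}(P,\Z)$. This vanishes for $i=0,2$. For $i=1$ it is
$\Z/|P|$, generated by the cocycle of a uniformiser. We get
$$
  0\to\Z/|P|\to H^1(P,A^\times)\to(\Z/|P|)^{\deg x}\to0,
$$
where $\partial\pi_F$ generates the first term. The group $\Delta/P$ acts trivially on the outer terms and has order prime to $p$.
So it acts trivially on the middle term, which is therefore the $p$-part of $H^1(\Delta,A^\times)$.

At a smooth point $N$ is generated by $\pi_F$. At a node it is generated by $\pi_F$ and $t$, and $\partial t$ maps to $(1,-1)$.
In both cases the $p$-part of $\coker\partial$ is $\Z/|P|$.
\end{proof}

\begin{lemma}\label{slope}
If $p>1$, $\cY$ is semistable at $y$, and $P$ acts faithfully on the branch $b$, then $n_b/m_b$ is $p$-integral.
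\end{lemma}

\begin{proof}
Consider the point of the resolution of $\Spec A_x$ where the strict transform of $b$ meets the exceptional fibre. Let $s$ and $u$ be local
equations for the two curves, so that $\pi=\epsilon s^{dm_b}u^{dn_b}$ with $\epsilon$ a unit there.

Upstairs, $g=s/\pi_F^{e_b}$ is a unit at the generic point of $b$. Since $P$ fixes $\pi_F$ modulo $\pi_F^2$, the restriction
$\bar g\in\bar k((t))$ is $P$-invariant. Hence $|P|$ divides $\ord_t\bar g$. Also $\ord_t\bar u=|\Delta|/e_b$, whose $p$-part is $|P|$.
Since $\epsilon g^{dm_b}u^{dn_b}=\pi/\pi_F^{|I|}$ is a unit of $A$, we get $m_b\ord_t\bar g+n_b|\Delta|/e_b=0$. The claim follows.
\end{proof}

\begin{proposition}\label{local}
\textup{(1)} $dm_x\sim\mu_y[I:\Delta]$.

\textup{(2)} $|\Phi_x|\sim|P|\,m_b/m_x$ if there is one branch, and $|\Phi_x|\sim|P|^2/(b\cdot b')$ if there are two.

\textup{(3)} $\gcd(m_b,n_b)\sim m_x|P|$ for every branch $b$ at $x$.

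\textup{(4)} $H_x$ acts trivially on the prime-to-$p$ part of $\Phi_x$. If the action of $I$ is weakly ramified, then
$\Phi_x=\Cl(A_x)$, and there is a character $\theta_x\colon H_x\to\frac12\Z/\Z$, zero if $|P|$ is odd, with
\begin{equation}\label{theta}
  (h\gamma-\gamma,\gamma')=\frac{\deg\gamma}{m_x}\cdot\frac{\deg\gamma'}{m_x}\cdot\theta_x(h)
  \qquad(h\in H_x,\ \gamma,\gamma'\in\Phi_x).
\end{equation}
\end{proposition}

\begin{proof}
We first show that $\Cl(A_x)\to\Phi_x$ is an isomorphism on $\ell$-parts for good $\ell$. Its kernel is the group
$\Pic^0$ of line bundles on the resolution that have degree $0$ on all exceptional curves. For $\ell\ne p$ this group is
$\ell$-divisible, by Kummer theory and proper base change. As $n|\Delta|$ kills $\Cl(A_x)$, it has no $\ell$-part. In the weakly
ramified case $\Cl(A_x)$ is finite by \eqref{descent} and Lemma~\ref{units}. A complete normal surface singularity with algebraically
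closed residue field and finite class group is rational, and has $\Pic^0=0$ \cite[Thms.~17.4 and 12.1]{Lip}.

Let $\Lambda\subset\Phi_x$ be generated by the branches. By \eqref{descent} and Lemma~\ref{units},
\begin{equation}\label{orders}
  |\Phi_x|\sim\frac{n\,|\Delta|\,|P|^{\deg x}}{\prod_be_b},\qquad|\Phi_x/\Lambda|\sim|P| .
\end{equation}

(1) Let $j$ be a power of a good prime. By \eqref{zx}, $j$ divides $dm_x$ exactly when $\frac1j\dv\pi$ is an integral divisor
with trivial class, that is, when $\pi\in jN_0$. In $N$ we have $\pi=|I|\mu_y\varpi$ with $\varpi$ primitive. The order of
$\partial\varpi$ divides $|\Delta|$ and is a multiple of the order of $\partial\pi_F=\mu_y\partial\varpi$, so it is $\sim|\Delta|$.
As $N_0=\ker\partial$, this proves (1).

(2) Combine \eqref{orders} with (1) and Lemma~\ref{metric}.

(3) Let $\ell$ be a good prime not dividing $|P|$, and localise at $\ell$. Then $[b]$ generates $\Phi_x$. For one branch this is
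\eqref{orders}. For two, it holds because $([b],[b'])$ has order $|\Phi_x|$ by (2). So $m_x$ is the gcd of $n_b$ and the
multiplicities of the branches. With two branches, \eqref{fibre} gives
$$
  |\Phi_x|\,n_b=|\Phi_x|Q(b,b)\,m_b+|\Phi_x|(b\cdot b')\,m_{b'} .
$$
The coefficient of $m_b$ is an integer and that of $m_{b'}$ is a unit, so $m_{b'}$ can be left out of the gcd.
If instead $\ell=p$ is good and divides $|P|$, then $\gcd(m_b,n_b)$ has the same $p$-part as $m_b$ by Lemma~\ref{slope}. Both
$dm_b$ and $dm_x|P|$ have the same $p$-part as $|I|$.

(4) An element $h\in H_x$ preserves the pairing and fixes $\Lambda$ pointwise. So $(h\gamma-\gamma,\gamma')$ is a bilinear form on
$\Phi_x/\Lambda$. This is a $p$-group, which gives the first claim.

Suppose the action is weakly ramified. By (3), $\gamma\mapsto\deg\gamma/m_x$ is a well-defined surjection
$\Phi_x/\Lambda\to\Z/|P|$, and by \eqref{orders} it is bijective. Hence \eqref{theta} holds for a unique
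$\theta_x(h)\in\frac1{|P|}\Z/\Z$. Since $h$ preserves degrees, $h\gamma-\gamma$ lies in $\Lambda$, and it also lies in $\Lambda^\perp$.
It follows that $\theta_x$ is a homomorphism. For $\deg\gamma=m_x$ it also follows that
$0=(h\gamma,h\gamma)-(\gamma,\gamma)=2\theta_x(h)$.
\end{proof}

\section{Descent and base change}\label{sproof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(1)}]
Adding a $G$-orbit of non-special points to $S$ attaches to $\bar\D$ a leaf $x$ with $m_x=m_v$ and $|P_x|\sim1$. This does not
affect the right side at good primes. So we may assume that $S$ is as large as \S\ref{snormal} requires for
$\cX=\cY/\Gal(F/K)$, and apply Theorem~\ref{order}.

\emph{Multiplicities.} The numbers $m_v,m_x$ of \S\ref{snormal} have gcd $1$, because $\beta$ is onto. By Lemma~\ref{metric} and
Proposition~\ref{local}(1), it follows that $d\sim c$, and that these numbers agree with those of \S\ref{sintro} up to $\sim$.
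By Proposition~\ref{local}(4), $|\Phi_x^{H_x}|\sim|\Phi_x|/|\theta_x|$ and $m'_x\sim m_x|\theta_x|$. So the two definitions of $m'$ also
agree up to $\sim$.

\emph{Graph terms.} Give the path of two edges through a double point $x\in\bar S$ the total length $1/(r_xm_bm_{b'}(b\cdot b'))$.
By Lemma~\ref{metric}, these are exactly the lengths of \S\ref{sintro} multiplied by the common factor $(d/c)^2\sim1$.
By Kirchhoff's theorem, the determinant of a length pairing on $H_1$ is the sum, over spanning trees, of the product of the lengths of
the omitted edges. Regarding each such path as one edge, we get
$$
  \tau\sim\det\bigl(\langle\cdot,\cdot\rangle|_{H_1(\bar\D,\Z)}\bigr)\prod_{x\text{ double}}r_xm_bm_{b'}\,(b\cdot b').
$$
Combine this with Proposition~\ref{local}(2). Whether it is double or not, a point $x\in\bar S$ contributes to
$\tau\prod|\Phi_x^{H_x}|$ the factor
$$
  r_x^{\deg x-1}\;m_x^{\deg x-2}\;\frac{|P_x|^{\deg x}}{|\theta_x|}\prod_{b\text{ at }x}m_b .
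$$
Since $r_b=r_x$, division by $\prod r_vm_v^2$ gives the unipotent, toric, arithmetic and wild terms.

\emph{Cohomological term.} The first two conditions of Definition~\ref{defpsi} define a group. It is finite, because
$\gcd(m_s)=1$ forces its elements to vanish on the intersection of all $H_v$ and $\ker\theta_x$. The displayed sum is additive on this
group, so $\Psi_J$ is a finite group. It therefore suffices to compare $\Psi_J$ with $\Psi_\cX$ on characters $\chi$ of $\ell$-power order, for
good $\ell$.

By \eqref{zx} and Proposition~\ref{local}(4), condition (2) of Theorem~\ref{chars} says that $m_x\chi|_{H_x}\in\{0,\theta_x\}$. We can take
$\gamma_x=0$ if $m_x\chi|_{H_x}=0$, and $\gamma_x$ of degree $m_x$ otherwise.

A character of $H_v$ of order $o$ that vanishes on $H_x$ has sum $[H_v:H_x](o-1)/2o\in\frac12\Z/\Z$ over $H_v/H_x$. This depends
only on $o$. By Proposition~\ref{local}(3), $n_b\chi$ and $m_x|P_x|\chi$ have the same order on $H_v$. So condition (3) of
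Theorem~\ref{chars} has the same form as the parity condition of Definition~\ref{defpsi}. For odd $\ell$ all terms vanish. For $\ell=2$ their
vanishing depends only on the $2$-adic valuations of the $m_s$ and $m'$, which agree. Hence $|\Psi_\cX|\sim|\Psi_J|$.
\end{proof}

\begin{lemma}\label{basechange}
Let $F'/F$ be a finite extension with ramification index $e$, and let $\cY'$ be the normalisation of $\cY\otimes\cO_{F'}$.
\begin{itemize}
\item[(1)] If $e$ is prime to $p$, or all $\mu_v$ are prime to $p$, then $\cY'$ is toroidal.
\item[(2)] If $e$ is prime to every $\mu_v$, then \textup{(1)} applies, and $Y'\to Y$ is a bijection on points, branches and components,
and an isomorphism on each branch. It preserves all $\mu_s$, and lengths on $Y'$ are $e$ times those on $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) In the first case $\cO_{F'}$ is log \'etale over $\cO_F$. In the second, $\cY$ is log smooth over $\cO_F$. Indeed $k$ is perfect
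and $\mu_y$ is prime to $p$, so after extracting an \'etale root of a unit there is a chart in which $\pi_F$ is a monomial of
divisibility $\mu_y$. In both cases the saturated fibre product is log smooth over a log regular scheme. It is therefore log
regular and normal \cite[Thms.~8.2 and 4.1]{Kat}, so it equals $\cY'$.

(2) As $\gcd(e,\mu_v)=1$, the valuation of every component and of every branch acquires ramification index $e$. Over the completed
maximal unramified extension, $e$ is the whole degree. So each such valuation has a unique extension, with the same residue field and
the same multiplicity. In particular $\hat\cO_y$ stays a domain after base change, so its normalisation is local, and there is one point
$y'$ above $y$.

A branch pulls back to $e$ times a branch, and pullback multiplies intersection numbers by $e$. So the intersection number of two branches
is divided by $e$, and $\lambda_{y'}=e\lambda_y$. Taking norms shows that $\mu_{y'}\mid\mu_y$. Conversely $\mu_y\mid e\mu_{y'}$, and $\mu_y$ is prime to $e$.
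\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(2)}]
Apply part (1) to $LF/L$ and the model $\cY'$ of Lemma~\ref{basechange}. Condition (a) and weak ramification are inherited. It remains to
compute the new character $\theta_{x'}$ when $p=2$ and $P_y\ne1$.

The extension $A_{x'}/A_x$ has degree $\varepsilon=e[I_y:I_y\cap I_L]$. Let $\pi_x\in A_x$ be a uniformiser of $\cO^{I_y}$, with $\cO$ as in
Lemma~\ref{units}, and define $\pi_{x'}$ similarly. Then $\dv\pi_x=\sum(m_b/m_x)b$, and it pulls back to $\varepsilon\dv\pi_{x'}$.
Choose a horizontal divisor $D$ with $\deg[D]=m_x$, so that $D\cdot\dv\pi_x$ is odd. Its pullback $D'$ has
$D'\cdot\dv\pi_{x'}=D\cdot\dv\pi_x$. By \eqref{theta},
$$
  \theta_{x'}(h)=(h[D']-[D'],[D'])=\varepsilon\,(h[D]-[D],[D])=\varepsilon\,\theta_x(h).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{allL}]
(1) Take a regular model over $\cO_K$ with normal crossings that satisfies (a). Let $N$ be the prime-to-$p$ part of the lcm of its
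multiplicities, $F=K(\zeta_N,\pi^{1/N})$, and $\cY$ the normalised base change. It is toroidal by Lemma~\ref{basechange}(1) and satisfies (a).
By Abhyankar's lemma its multiplicities are powers of $p$. So Theorem~\ref{main}(2) applies to every tame $L$, and it is exact because $F/K$ is tame.

(2) All $\mu_v$ are $1$.

(3) In the first case, choose a tame $F$ over which $C$ has a stable model. If $p\ne2$, enlarge $F$ tamely so that all thicknesses are even. The
minimal resolution is then semistable and satisfies (a). If $p=2$, let $\cY$ be instead the minimal resolution with its nodes blown up.
Repeat this over $LF$, which is again tame over $L$: the chain over a stable node of thickness $\lambda$ then has $2e\lambda$ double points
and multiplicities alternately $1$ and $2$. Inertia has odd order, so it preserves the branches at a node that it fixes, and acts on the
chain through its characters on the two branches and on a uniformiser. So the data for Theorem~\ref{main}(1) over $L$ are again read off
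from the one stable model.

In the second case, choose $F$ so that $I$ acts faithfully on the smooth curve $Y$. Since $Y$ is ordinary, the action is weakly
ramified by Nakajima's theorem \cite[Thm.~2]{Nak}.
\end{proof}

\begin{corollary}\label{series}
Let $C/K$ be any curve, let $N$ be as in the proof of Corollary~\ref{allL}\textup{(1)}, and write $c_L$ for the Tamagawa number of $J/L$.
For $L/K$ finite and tame, put $L_0=L\cap K^{\rm nr}(\pi^{1/N})$, and let $t$ be the first Betti number of the graph $\bar\D$ for $L_0$. Then
$$
  c_L=[L:L_0]^t\,c_{L_0}.
$$
In particular, $\sum_{\gcd(e,p)=1}c_{K(\pi^{1/e})}T^e$ is a rational function of $T$.
\end{corollary}

\begin{proof}
The groups $G_L$ and $G_{L_0}$ have the same image in $\Gal(FK^{\rm nr}/K)$. So the data in Theorem~\ref{main} differ only in the lengths, which
are multiplied by $[L:L_0]$. For $L=K(\pi^{1/e})$ we have $L_0=K(\pi^{1/\gcd(e,N)})$. Hence the coefficients are polynomial in $e$ on each class modulo $pN$.
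\end{proof}

\section{Beyond weak ramification}\label{ssharp}

We prove Theorem~\ref{isharp}. Let $K=k((\pi))$ and $q=|P|$. For a Galois extension $F/K$ with group $P$, let $P$ act diagonally on
$\cY=Y\times_k\cO_F$. The generic fibre $C$ of $\cX=\cY/P$ has type $(Y,P)$. The special fibre of $\cX$ has one component, which has multiplicity
$q$ and normalisation $Y/P$.

Put $d_x=[P:P_x]$. The ring $A_x$ contains $\cO_F^{P_x}$, so $d_x$ divides all multiplicities above $x$ in a resolution. The constant section
through a point above $x$ gives a closed point of $C$ of degree $d_x$. Hence the gcd of these multiplicities is exactly $d_x$, and $d=c$.
The right side of Theorem~\ref{main} equals
\begin{equation}\label{pred}
  (d/q)^2\prod_{x\in S}|P_x|^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{isharp}\textup{(1)}]
An extension $F/K$ with group $P$ exists, because the maximal pro-$p$ quotient of $G_K$ is free of infinite rank. Choose $S$ containing
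the branch points, and a resolution $\cC\to\cX$ as in \S\ref{snormal}. Make the tame base change from the proof of Corollary~\ref{allL}(1), and
take the minimal resolution. The new base field is again a Laurent series field over $k$, and the curve is again of the above form.
So we may assume that every exceptional curve either has multiplicity a power of $p$, or has degree $2$ in the dual graph.

The exceptional fibre over a quotient singularity is a tree of projective lines \cite[Thm.~2.8]{Lo3}. Let $T_x$ be the tree over $x$, extended by
one leaf of multiplicity $q$ that stands for the branch. Write the multiplicities on $T_x$ as $d_xa_w$, so that $\gcd(a_w)=1$. Each $a_w$ divides
the sum of the numbers at the neighbours of $w$. For the extra leaf, this is Lemma~\ref{slope}. Following an idea of Lorenzini \cite{Lo2}, put
$$
  \delta_{x,j}=\sum_{w\in T_x,\ p^j\mid a_w}(\deg w-2),\qquad j\ge1 .
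$$
A connected component of the subgraph on $\{w: p^j\mid a_w\}$ contributes the number of edges leaving it, minus $2$. At least one edge leaves it, as
$\gcd(a_w)=1$. The divisibility property then forces a second edge at the same vertex. So $\delta_{x,j}\ge0$.

By our assumption on multiplicities,
$$
  \prod_{w\in T_x}a_w^{\deg w-2}=p^{\sum_j\delta_{x,j}},\qquad
  \sum_{w\in T_x}a_w(\deg w-2)=-2+\sum_j(p^j-p^{j-1})\delta_{x,j}.
$$
The dual graph of $\cC$ is a tree, so $|\phi_J|=\prod m_w^{\deg w-2}$, the product being over all its vertices \cite{Lo1}. This gives
$$
  |\phi_J|=d^2q^{|S|-2}\prod_{x\in S}q\,d_x^{-2}\,p^{\sum_j\delta_{x,j}},
$$
which is \eqref{pred} multiplied by $p^{\sum_{x,j}\delta_{x,j}}$.

Now compute the genus $g$ of $C$ in two ways. Let $g'$ be the genus of $Y/P$, and let $P_{x,i}$ be the ramification groups at a point above $x$.
Adjunction on $\cC$ and the Riemann--Hurwitz formula for $Y\to Y/P$ give, respectively,
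\begin{align*}
  2g-2&=q(2g'-2)+\sum_xd_x\Bigl(2|P_x|-2+\sum_{j\ge1}(p^j-p^{j-1})\delta_{x,j}\Bigr),\\
  2g-2&=q(2g'-2)+\sum_xd_x\Bigl(2|P_x|-2+\sum_{i\ge2}(|P_{x,i}|-1)\Bigr).
\end{align*}
Some $P_{x,2}$ is non-trivial, so some $\delta_{x,j}$ is positive. Hence $|\phi_J|$ exceeds \eqref{pred}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{isharp}\textup{(2)}]
Take $F=K(u)$ with $u^q-u=1/\pi$. Its Galois group is isomorphic to $P$, and its second ramification group is trivial. At a special point,
$P_x$ acts on $A=k[[t,\pi_F]]$ faithfully in each variable, and with weak ramification in $\pi_F$.

The proof of Lemma~\ref{units} is local, so it applies with the roles of $t$ and $\pi_F$ exchanged. It gives $|H^1(P_x,A^\times)|=|P_x|^2$. By
\eqref{descent}, $\Cl(A_x)$ has the same order. Being finite, it equals $\Phi_x$, as in Proposition~\ref{local}. Theorem~\ref{order} now shows that
$|\phi_J|$ equals \eqref{pred}.
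\end{proof}

\begin{thebibliography}{99}

\bibitem{Bet}
L. A. Betts, Variation of Tamagawa numbers of Jacobians of hyperelliptic curves with semistable reduction, arXiv:1808.05479.

\bibitem{BL}
S. Bosch, Q. Liu, Rational points of the group of components of a N\'eron model, Manuscripta Math. 98 (1999), 275--293.

\bibitem{BLR}
S. Bosch, W. L\"utkebohmert, M. Raynaud, N\'eron Models, Springer, 1990.

\bibitem{D}
T. Dokchitser, Tamagawa number formula for Jacobians, arXiv:2606.06713.

\bibitem{EHN}
D. Eriksson, L. H. Halle, J. Nicaise, Base change conductors through intersection theory and quotient singularities, arXiv:2410.15370.

\bibitem{Hal}
L. H. Halle, Stable reduction of curves and tame ramification, Math. Z. 265 (2010), 529--550.

\bibitem{HN}
L. H. Halle, J. Nicaise, N\'eron Models and Base Change, Lecture Notes in Math. 2156, Springer, 2016.

\bibitem{Kat}
K. Kato, Toric singularities, Amer. J. Math. 116 (1994), 1073--1099.

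\bibitem{Koc}
B. K\"ock, Galois structure of Zariski cohomology for weakly ramified covers of curves, Amer. J. Math. 126 (2004), 1085--1107.

\bibitem{Lip}
J. Lipman, Rational singularities, with applications to algebraic surfaces and unique factorization, Publ. Math. IH\'ES 36 (1969), 195--279.

\bibitem{Lo1}
D. Lorenzini, Groups of components of N\'eron models of Jacobians, Compositio Math. 73 (1990), 145--160.

\bibitem{Lo2}
D. Lorenzini, The characteristic polynomial of a monodromy transformation attached to a family of curves, Comment. Math. Helv. 68 (1993), 111--137.

\bibitem{Lo3}
D. Lorenzini, Wild quotient singularities of surfaces, Math. Z. 275 (2013), 211--232.

\bibitem{Lo4}
D. Lorenzini, Wild models of curves, Algebra Number Theory 8 (2014), 331--367.

\bibitem{MM}
J. Mart\'inez-Mar\'in, Reduction types of curves in tame extensions, arXiv:2611.28255.

\bibitem{Mum}
D. Mumford, The topology of normal singularities of an algebraic surface and a criterion for simplicity, Publ. Math. IH\'ES 9 (1961), 5--22.

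\bibitem{Nak}
S. Nakajima, $p$-ranks and automorphism groups of algebraic curves, Trans. Amer. Math. Soc. 303 (1987), 595--607.

\bibitem{Niz}
W. Nizio\l, Toric singularities: log-blow-ups and global resolutions, J. Algebraic Geom. 15 (2006), 1--29.

\bibitem{OW}
A. Obus, S. Wewers, Explicit resolution of weak wild quotient singularities on arithmetic surfaces, J. Algebraic Geom. 29 (2020), 691--728.

\bibitem{Sam}
P. Samuel, Lectures on Unique Factorization Domains, Tata Institute of Fundamental Research, 1964.

\bibitem{Ser}
J.-P. Serre, Local Fields, Graduate Texts in Math. 67, Springer, 1979.

\bibitem{Sri}
P. Srinivasan, Invariants linked to models of curves over discrete valuation rings, Ph.D. thesis, MIT, 2016.

\end{thebibliography}
\end{document}
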